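\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\def\Top{{\bf Top}}
\def\id{{\rm id}}
\def\ev{{\rm ev}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title{Graphs, simplicial resolutions and Ganea fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply connected space $X$, Kahl, Scheerer, Tanr\'e and Vandembroucq compared the Ganea spaces with the truncated realizations of the $\Sigma\Omega$-resolution of $X$ by means of maps $\|\Lambda_\bullet X\|_{n-1}\to G_n(X)\to\|\Lambda_\bullet X\|_n$ over $X$, up to homotopy. We give a short proof of their theorem, using acyclic models on graphs with two vertices and a partition of unity. The proof needs no connectivity hypothesis, and it produces the map $G_n(X)\to\|\Lambda_\bullet X\|_{n-1}$ whose existence they conjectured.
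\end{abstract}
\maketitle

Spaces, products and mapping spaces are compactly generated, and $\Top$ is the category of well pointed spaces of CW homotopy type. Loop spaces, reduced suspensions, reduced cones, mapping path spaces and their fibers all stay in $\Top$ (see \cite{Mil59,Str72}). Maps and homotopies between pointed spaces are pointed unless they are called free.

\medskip
For $X\in\Top$, the Ganea fibrations $p_n\colon G_n(X)\to X$ \cite{Gan67} are obtained as follows:
\begin{enumerate}
\item $p_1$ is the mapping path fibration of the evaluation $\ev_X\colon\Sigma\Omega X\to X$;
\item if $F_n(X)$ is the fiber of $p_n$, extend $p_n$ to $p'_{n+1}\colon G_n(X)\cup\cC F_n(X)\to X$ by the constant map on the cone, and let $p_{n+1}$ be the mapping path fibration of $p'_{n+1}$.
\end{enumerate}
A second sequence of spaces over $X$ comes from the resolution $\Lambda_kX=(\Sigma\Omega)^{k+1}X$. Realizing it up to degree $m$, with face operators only, gives a map $\lambda_m\colon\|\Lambda_\bullet X\|_m\to X$ (see Section~\ref{sec:facial}).

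The main theorem of Kahl, Scheerer, Tanr\'e and Vandembroucq \cite[Theorem~1]{KSTV} provides, for $X$ simply connected, maps
$$\|\Lambda_\bullet X\|_{n-1}\longrightarrow G_n(X)\longrightarrow\|\Lambda_\bullet X\|_n$$
over $X$ up to homotopy. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
For every $X\in\Top$ and every $n\geq1$, there are maps making both triangles below homotopy commutative:
$$\xymatrix{
\|\Lambda_\bullet X\|_{n-1}\ar@<.6ex>[rr]\ar[dr]_{\lambda_{n-1}}&&
G_n(X)\ar@<.6ex>[ll]\ar[dl]^{p_n}\\
&X&
}$$
\end{theorem}

Their theorem follows by composing with the inclusion $\|\Lambda_\bullet X\|_{n-1}\to\|\Lambda_\bullet X\|_n$, which is a map over $X$. Theorem~\ref{thm:main} itself is proved in \cite{KSTV} for $n=2$ and conjectured there for all $n$.

Recall that the LS-category satisfies $\cat X\leq n$ when $X$ is covered by $n+1$ open sets whose inclusions are freely null-homotopic. The proof of Theorem~\ref{thm:main} also gives the following description of this invariant, likewise conjectured in \cite{KSTV}.

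\begin{theorem}\label{thm:cat}
Let $X\in\Top$ be path-connected and $n\geq1$. Then $\cat X\leq n$ if and only if $\lambda_{n-1}\colon\|\Lambda_\bullet X\|_{n-1}\to X$ has a homotopy section.
\end{theorem}

The difficulty is to construct a map out of $G_n(X)$. The proof in \cite{KSTV}, the only earlier one we know, compares $G_n(X)$ with a bar construction on Moore loops and contracts the looped resolution. It then applies to a bifacial space a variant of a theorem of Libman \cite{Lib03}, which is established by a rectification argument. None of these steps is needed here, and all we use about $G_n(X)$ in this direction is that it is path-connected of category at most $n$.

The idea is as follows. A categorical cover of a space $Y$ joins the base point to each $y\in Y$ by one path for each open set containing $y$. These paths form a map to $Y$ from a graph with two vertices. By functoriality, it is enough to lift the second vertex, coherently, to the resolutions of these graphs. This is easy because a connected graph is a suspension up to homotopy.

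The tools are classical. The induction in Section~\ref{sec:graph} is the method of acyclic models of Eilenberg and Mac Lane \cite{EM53}. It rests on the usual extra degeneracy homotopy, a version of which is \cite[Proposition~3]{KSTV}. Assembling local paths with a partition of unity goes back to Schwarz's fiberwise join \cite{Sch66}, and diagrams indexed by the nonempty subsets of $\{0,\dots,n\}$ also underlie Hopkins's formulation of category \cite{Hop84}; see \cite{Eld12}. The map into $G_n(X)$ is obtained, as in \cite{KSTV}, from a cone decomposition.

From the theory of LS-category we take only two elementary facts about path-connected spaces \cite[Chapter~1]{CLOT}:
\begin{enumerate}
\item[(C1)] if $Y$ is a homotopy retract of $Y'$, then $\cat Y\leq\cat Y'$;
\item[(C2)] a mapping cone satisfies $\cat(Y\cup\cC B)\leq\cat Y+1$, for any $B\in\Top$.
\end{enumerate}

\tableofcontents

\section{The facial space $\Lambda_\bullet X$}\label{sec:facial}

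Put $T=\Sigma\Omega$. The face operators of $\Lambda_\bullet X$ are
$$d_i=T^i(\ev_{T^{k-i}X})\colon T^{k+1}X\to T^kX,\qquad 0\leq i\leq k,$$
the case $k=0$ being the augmentation. We abbreviate $\|\Lambda_\bullet X\|_m$ to $L_mX$. This is the quotient of $\coprod_{k=0}^m T^{k+1}X\times\Delta^k$ by the relations $[*;t]=*$ and
$$[z;t_0,\dots,t_k]=[d_iz;t_0,\dots,\hat t_i,\dots,t_k]\quad\text{if }t_i=0.$$
Thus $L_0X=TX$, and $L_mX$ is obtained from $L_{m-1}X$ by attaching $T^{m+1}X\wedge\Delta^m_+$ along $T^{m+1}X\wedge(\partial\Delta^m)_+$. The canonical map to $X$ is $\lambda_m[z;t_0,\dots,t_k]=d_0^{k+1}z$.

We also use the mapping path fibration $q_m\colon E_mX\to X$ of $\lambda_m$:
$$E_mX=\{(x,\alpha)\in L_mX\times X^I\mid\alpha(0)=\lambda_m(x)\},\qquad q_m(x,\alpha)=\alpha(1).$$
The projection $\rho\colon E_mX\to L_mX$ is a homotopy equivalence, it commutes with the inclusions from $m$ to $m+1$, and $\lambda_m\rho\simeq q_m$.

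All of this is natural in $X$. Moreover, the functors $L_m$ and $E_m$ are \emph{continuous}: the map
$$\Map_*(W,X)\times E_mW\to E_mX,\qquad (f,e)\mapsto E_m(f)(e),$$
is continuous, and so is its analogue for $L_m$. Indeed, this holds for $\Omega$, $\Sigma$ and path spaces, and products preserve quotient maps. In particular, $L_m$ preserves homotopies.

\begin{lemma}\label{lem:fiber}
Let $X$ be path-connected and $m\geq0$. Every fiber $Q$ of $q_m$ is path-connected, and $\pi_k(Q)\to\pi_k(E_mX)$ is injective for all $k\geq1$.
\end{lemma}

\begin{proof}
The space $L_mX$ is path-connected because the suspensions $T^{k+1}X$ are. For $k\geq1$, any map $S^k=\Sigma S^{k-1}\to X$ factors through $\ev_X$, which is the restriction of $\lambda_m$ to $L_0X$. Hence $q_m$ is a fibration between path-connected spaces which is onto on all homotopy groups. Now apply the homotopy exact sequence.
\end{proof}

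\section{First part of Theorem~\ref{thm:main}: the map $\|\Lambda_\bullet X\|_{n-1}\to G_n(X)$}

\begin{theorem}\label{thm:first}
For $X\in\Top$ and $n\geq1$, there is a map $g\colon L_{n-1}X\to G_n(X)$ with $p_ng\simeq\lambda_{n-1}$.
\end{theorem}

We first observe that each step of the realization attaches a single cone.

\begin{lemma}\label{lem:cone}
For $n\geq1$, the space $L_nX$ is the mapping cone of a map $a\colon B\to L_{n-1}X$, where $B=\Omega T^nX\wedge S^n$.
\end{lemma}

\begin{proof}
The space $\Sigma(\Delta^n_+)$ is obtained from $\Sigma((\partial\Delta^n)_+)$ by attaching the one cell $I\times\Delta^n$. The attaching map is pointed if this cell is based at a point of $\{0\}\times\Delta^n$. So $\Sigma(\Delta^n_+)=\Sigma((\partial\Delta^n)_+)\cup\cC S^n$. Smashing with $\Omega T^nX$ gives
$$T^{n+1}X\wedge\Delta^n_+=\big(T^{n+1}X\wedge(\partial\Delta^n)_+\big)\cup\cC B.$$
Paste this pushout with the one defining $L_nX$.
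\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
For $n=1$, take the canonical map $TX\to G_1(X)$. Suppose that $g$ is constructed for some $n$. By homotopy lifting, we may assume $p_ng=\lambda_{n-1}$. Write $L_nX=L_{n-1}X\cup_a\cC B$, with the cone point at $r=1$. Lift the homotopy $(b,r)\mapsto\lambda_n[b,r]$ to a homotopy $h\colon B\times I\to G_n(X)$ starting at $ga$. Since $h(b,1)\in F_n(X)$, we can extend $g$ to a map $g'\colon L_nX\to G_n(X)\cup\cC F_n(X)$ by
$$g'[b,r]=\begin{cases}h(b,2r),&r\leq1/2,\\ [h(b,1),2r-1],&r\geq1/2.\end{cases}$$
Then $p'_{n+1}g'$ agrees with $\lambda_n$ on $L_{n-1}X$ and sends $[b,r]$ to $\lambda_n[b,\min(2r,1)]$, so it is homotopic to $\lambda_n$. Composing $g'$ with the canonical map to $G_{n+1}(X)$ completes the induction.
\end{proof}

\section{The resolution of a graph}\label{sec:graph}

Fix $n\geq1$. For a nonempty subset $J\subset\{0,\dots,n\}$, let $\Delta^J$ be the face of $\Delta^n$ spanned by $J$. Let $W_J$ be the graph with two vertices, the base point $*$ and a point $c$, and with one edge from $*$ to $c$ for each $i\in J$. Consider the (unpointed) fiber
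$$Q_m(J)=q_m^{-1}(c)\subset E_mW_J.$$
For $J\subset K$ and $m\leq m'$, the inclusion $W_J\subset W_K$ induces a map $Q_m(J)\to Q_{m'}(K)$, and these maps are compatible with composition.

\begin{proposition}\label{prop:models}
There are maps $u_J\colon\Delta^J\to Q_{n-1}(J)$ such that, whenever $J\subset K$, the following square is strictly commutative:
$$\xymatrix{
\Delta^J\ar[r]^-{u_J}\ar[d]&Q_{n-1}(J)\ar[d]\\
\Delta^K\ar[r]^-{u_K}&Q_{n-1}(K).
}$$
\end{proposition}

The required acyclicity is supplied by the next lemma.

\begin{lemma}\label{lem:acyclic}
For $m\geq0$ and $l\geq1$, every map $f\colon S^l\to Q_m(J)$ becomes freely null-homotopic in $Q_{m+1}(J)$.
\end{lemma}

\begin{proof}
The graph $W=W_J$ is homotopy equivalent to a wedge of circles, hence to a suspension $\Sigma A$. The suspension of the unit $A\to\Omega\Sigma A$ is a section of $\ev_{\Sigma A}$. So there is a map $s\colon W\to TW$ with $\ev_W\circ s\simeq\id$. The maps $T^{k+1}(s)\colon T^{k+1}W\to T^{k+2}W$ satisfy
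\begin{align}
d_i\circ T^{k+1}(s)&=T^k(s)\circ d_i\qquad(0\leq i\leq k),\label{eq:faces}\\
d_{k+1}\circ T^{k+1}(s)&=T^{k+1}(\ev_W\circ s),\label{eq:last}
\end{align}
the first by naturality of $\ev$ and the second by definition of $d_{k+1}$. By \eqref{eq:faces}, the formula
$$H([z;t_0,\dots,t_k],r)=[T^{k+1}(s)(z);(1-r)t_0,\dots,(1-r)t_k,r]$$
defines a homotopy $H\colon L_mW\times I\to L_{m+1}W$. Let $j\colon L_mW\to L_{m+1}W$ be the inclusion. By \eqref{eq:last}, $H(-,0)=j\circ L_m(\ev_W\circ s)\simeq j$. By \eqref{eq:faces},
$$H([z;t_0,\dots,t_k],1)=[d_0^{k+1}T^{k+1}(s)(z);1]=[s(d_0^{k+1}z);1].$$
Thus $j$ is homotopic to a map which factors through $\lambda_m\colon L_mW\to W$.

Now $\lambda_m\rho f$ is freely homotopic to $q_mf$, which is constant. Hence $j\rho f$ is freely null-homotopic. As $\rho$ is a homotopy equivalence, $f$ is freely null-homotopic in $E_{m+1}W$, and therefore in $Q_{m+1}(J)$ by Lemma~\ref{lem:fiber}.
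\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
Put $m(K)=\max(|K|-2,0)$. By induction on $|K|$, we construct maps $v_K\colon\Delta^K\to Q_{m(K)}(K)$ such that, for $J\subset K$, the restriction of $v_K$ to $\Delta^J$ is the composite of $v_J$ with $Q_{m(J)}(J)\to Q_{m(K)}(K)$.

If $|K|=1$, choose any point of $Q_0(K)$. If $|K|=2$, join the two prescribed points by a path in $Q_0(K)$, using Lemma~\ref{lem:fiber}. If $|K|\geq3$, the maps $v_J$ with $J\subsetneq K$ agree on overlaps by the inductive hypothesis, and so define a map $\partial\Delta^K\to Q_{|K|-3}(K)$. By Lemma~\ref{lem:acyclic}, it extends to a map $v_K\colon\Delta^K\to Q_{|K|-2}(K)$.

Since $m(K)\leq n-1$, we may take for $u_K$ the composite of $v_K$ with $Q_{m(K)}(K)\to Q_{n-1}(K)$.
\end{proof}

\section{Second part of Theorem~\ref{thm:main}: the map $G_n(X)\to\|\Lambda_\bullet X\|_{n-1}$}

\begin{theorem}\label{thm:second}
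For $X\in\Top$ and $n\geq1$, there is a map $\varphi\colon G_n(X)\to L_{n-1}X$ with $\lambda_{n-1}\varphi\simeq p_n$.
\end{theorem}

We obtain it by applying the following result to $G_n(X)$.

\begin{proposition}\label{prop:section}
Let $Y\in\Top$ be path-connected with $\cat Y\leq n$, where $n\geq1$. Then $\lambda_{n-1}\colon L_{n-1}Y\to Y$ has a homotopy section.
\end{proposition}

\begin{proof}
By (C1) and the naturality of $\lambda_{n-1}$, we may assume that $Y$ is a CW-complex. Choose an open cover $U_0,\dots,U_n$ of $Y$ and free homotopies $h_i\colon U_i\times I\to Y$ with $h_i(y,0)=*$ and $h_i(y,1)=y$. Choose also a partition of unity $t=(t_0,\dots,t_n)\colon Y\to\Delta^n$ with closed supports $\supp t_i\subset U_i$.

For nonempty $J\subset\{0,\dots,n\}$, consider the open set
$$V_J=\Big(\bigcap_{i\in J}U_i\Big)\setminus\bigcup_{i\notin J}\supp t_i.$$
If $y\in V_J$, then $t(y)\in\Delta^J$, and the paths $h_i(y,-)$, $i\in J$, form a pointed map $\gamma_J(y)\colon W_J\to Y$ which sends $c$ to $y$ and depends continuously on $y$. With the maps $u_J$ of Proposition~\ref{prop:models}, set
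$$\sigma_J(y)=E_{n-1}\big(\gamma_J(y)\big)\big(u_J(t(y))\big)\in E_{n-1}Y.$$
The map $\sigma_J$ is continuous on $V_J$ because $E_{n-1}$ is a continuous functor. By naturality of $q_{n-1}$, we have $q_{n-1}\sigma_J(y)=\gamma_J(y)(c)=y$.

These local sections fit together. Indeed, given $y\in Y$, put $J=\{i\mid y\in\supp t_i\}$. Then $J$ is nonempty and $y\in V_J$. If also $y\in V_K$, then $J\subset K$ and $\gamma_J(y)$ is the restriction of $\gamma_K(y)$ to $W_J$. The square of Proposition~\ref{prop:models} then gives $\sigma_K(y)=\sigma_J(y)$. We have thus obtained a free section $\sigma\colon Y\to E_{n-1}Y$ of $q_{n-1}$.

It remains to make $\sigma$ pointed. By Lemma~\ref{lem:fiber}, there is a path in $q_{n-1}^{-1}(*)$ from $\sigma(*)$ to the base point. Since $Y$ is well pointed, this path extends to a free homotopy from $\sigma$ to a pointed map $\sigma'$. Its composite with $q_{n-1}$ is a pointed homotopy from $\id_Y$ to $q_{n-1}\sigma'$. Hence $\rho\sigma'$ is a homotopy section of $\lambda_{n-1}$.
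\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We have $G_1(X)\simeq*\cup\cC\Omega X$ and $G_{k+1}(X)\simeq G_k(X)\cup\cC F_k(X)$. So $Y=G_n(X)$ is path-connected, and $\cat Y\leq n$ by (C1) and (C2). Let $\tau\colon Y\to L_{n-1}Y$ be a homotopy section given by Proposition~\ref{prop:section}, and put $\varphi=L_{n-1}(p_n)\circ\tau$. By naturality,
$$\lambda_{n-1}\circ\varphi=p_n\circ\lambda_{n-1}\circ\tau\simeq p_n.\qedhere$$
\end{proof}

Theorems~\ref{thm:first} and~\ref{thm:second} together are Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:cat}}

\begin{proof}
If $\cat X\leq n$, apply Proposition~\ref{prop:section}. Conversely, $L_0X$ is a suspension, so $\cat L_{n-1}X\leq n$ by Lemma~\ref{lem:cone} and (C2). If $\lambda_{n-1}$ has a homotopy section, then $\cat X\leq n$ by (C1).
\end{proof}

In the notation of \cite[Section~7]{KSTV}, this says that $\ell_{\Sigma\Omega}(X)\leq n$ if and only if $\cat X\leq n$. It also shows that the index $n-1$ in Theorem~\ref{thm:second} cannot be lowered. Suppose that $X$ is path-connected with $\cat X=n\geq2$. Then $p_n$ has a homotopy section, by Theorems~\ref{thm:main} and~\ref{thm:cat}. A map $G_n(X)\to L_{n-2}X$ over $X$ would give a homotopy section of $\lambda_{n-2}$, and hence $\cat X\leq n-1$.

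\section{Open questions}

Section~7 of \cite{KSTV} also attaches a fiber-cofiber construction to an arbitrary cotriple, and asks how it compares with the truncated resolutions of that cotriple. We do not settle this more general question. Our argument depends on the continuity of the functor $\Sigma\Omega$. In particular, it does not apply as it stands to Stover's resolution by wedges of spheres \cite{Sto90}, which is built from sets of maps.

\end{document}
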